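\documentclass{amsart}
\usepackage{a4wide,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\via}[1]{\xrightarrow{#1}}
\newcommand{\lab}[1]{\foreach \x/\y/\n/\w in {#1}
  \node[\w,font=\scriptsize] at (\x,\y) {$\n$};}

\title{Periodicity of quadratic discretized rotations: a proof by reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akiyama, Brunotte, Peth\H o and Steiner proved that an integer sequence with
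$0\le a_{k-1}+\lambda a_k+a_{k+1}<1$ is periodic when $\lambda$ is one of
$\frac{\pm1\pm\sqrt5}2,\pm\sqrt2,\pm\sqrt3$. We give a shorter proof. The underlying
piecewise isometry is split into reflections of polygons, and these are removed a few at a
time. The eight cases then lead to four small self-similar systems, and no long trajectory
has to be followed.
\end{abstract}

\maketitle

\section{Introduction}

When a rotation of the plane is rounded to a bijection of $\Z^2$, the rounding errors could
add up and drive an orbit to infinity. Experiments suggest that they never do \cite{V}. The
same question arises for shift radix systems \cite{ABPT}.

\begin{conjecture}\label{cj}
Let $-2<\lambda<2$. Every sequence of integers with
\begin{equation}\label{rec}
0\le a_{k-1}+\lambda a_k+a_{k+1}<1\qquad(k\in\Z)
\end{equation}
is periodic.
\end{conjecture}

This is trivial for $\lambda=0,\pm1$. The other values for which it is known are those where
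$\lambda$ is quadratic and the angle of rotation is a rational multiple of $\pi$.

\begin{theorem}[\cite{ABPS}]\label{main}
Conjecture~\ref{cj} holds for $\lambda=\frac{\pm1\pm\sqrt5}2,\ \pm\sqrt2,\ \pm\sqrt3$.
\end{theorem}

Lowenstein, Hatjispyros and Vivaldi \cite{LHV} treated $\frac{1-\sqrt5}2$ by computer, using
a map of the torus studied in \cite{AKT}. For $\frac{1+\sqrt5}2$ there are short proofs in
\cite{ABPS0} and \cite{AH}. Kouptsov, Lowenstein and Vivaldi \cite{KLV} obtained periodicity
on a set of density one for all eight values, again by computer. The only proof of the full
theorem that we know of is that of Akiyama, Brunotte, Peth\H o and Steiner \cite{ABPS}. For
$\pm\sqrt3$ it needs several successive first return maps, with return times up to $19459$,
and separate substitution rules for many boundary lines.

From these papers we keep the passage to a piecewise isometry, the use of a self-similar
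induced system, and the final estimate of algebraic conjugates. What changes is the way the
induced systems are found. We work with the reflections of which the map is composed. The
joint effect of two reflections with a common fixed point is given by one formula
(Lemma~\ref{island}), and every intermediate system consists of a few triangles and
quadrilaterals. For three values, including $\sqrt3$, a symmetry argument removes all
boundary lines. The proof is still a case analysis, and it does not give the period lengths
or the aperiodic points found in \cite{ABPS}. It uses no result of the papers above.

Writing the map as a product of two involutions is classical. It is the basis of \cite{AP},
and induced maps are factored in this way in \cite{LV}. Our elementary steps are in the
spirit of Rauzy induction \cite{R} and of the Rips machine \cite{GLP}.

We now fix the setting. Let $\lambda'$ be the algebraic conjugate of $\lambda$, choose
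$\omega$ in the upper half of the unit circle with $\omega+\bar\omega=\lambda'$, and put
$\Lambda=\Z[\omega]=\Z[\lambda]+\Z[\lambda]\omega$. The middle term $e_k$ of \eqref{rec} is
the fractional part of $\lambda a_k$, so it determines $a_k$. Since $\lambda+\lambda'$ and
$\lambda\lambda'$ are integers, so is $d_k=e_{k-1}+\lambda'e_k+e_{k+1}$. Let
\[
R=\{x+y\omega:0\le x,y<1\},\qquad R_d=\{x+y\omega\in R:d-1<x+\lambda'y\le d\}\quad(d\in\Z).
\]
The reflections $\sigma(z)=\omega\bar z$ and $\alpha_d(z)=d-\bar z$ map $R$ and $R_d$,
respectively, onto themselves, and
\begin{equation}\label{walk}
e_{k-1}+e_k\omega\ \via{\alpha_{d_k}}\ e_{k+1}+e_k\omega\ \via{\sigma}\ e_k+e_{k+1}\omega .
\end{equation}

A \emph{piece} is a polygon with a reflection that maps it onto itself, or a pair of
congruent sets with an isometry exchanging them, written $P\lr Q$. All isometries preserve
$\Lambda$. A \emph{system} is a finite family of pieces such that no point is moved by more
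than two of them. Join each point of $\Lambda$ to its images. The components of this graph
are paths and cycles, and we call the system \emph{periodic} if they are all finite. By
\eqref{walk}, it suffices to prove that the system $\mathcal R$ formed by $R$ and the $R_d$
is periodic.

We write $[P,Q,\dots]$ for the polygon with vertices $P,Q,\dots$, and we measure directions
in degrees. A \emph{copy} of a figure is its image under a similarity preserving $\Lambda$.
A similarity has this property if it maps two points of $\Lambda$ that differ by a unit to
two other such points. We put $\gamma=\frac{1+\sqrt5}2$, $s=\sqrt3$ and $\kappa=2-s$.

Section~\ref{s2} treats $\sqrt2$ as a model for the other cases. The three lemmas it uses
are proved in Section~\ref{s3}. Sections~\ref{s4} and~\ref{s5} treat $-\sqrt2$ and the golden
mean cases, and the last three sections treat $\pm\sqrt3$.

\section{The case $\lambda=\sqrt2$}\label{s2}

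Here $\omega=\zeta^3$ with $\zeta=e^{i\pi/4}$. Put $p=\frac{1+i}2$ and
$X=1+(\sqrt2-1)\zeta^3$. Let $\M_8$ consist of the open pieces
\[
T=[0,1,p],\qquad K=[0,1/\sqrt2,X,p],\qquad \Omega=[1,1/\sqrt2,X].
\]
The kite $K$ and the triangle $\Omega$ make up $T$.

By Lemma~\ref{zeros} we may disregard boundaries. Then $R_1=T$, $R_0=\zeta K\cup\zeta^2K$ and
$R_{-1}=\sigma\Omega$. Starting from $\Omega$, the steps $\sigma,\alpha_{-1},\sigma$ amount to
the reflection of $\Omega$. Starting from $K$, the steps $\sigma,\alpha_0$ lead through
$\zeta^2K$ to $\zeta K$, which $\sigma$ maps onto itself. On going back we obtain the
reflection of $K$. These paths contain all edges other than those of $T$. So the theorem for
$\sqrt2$ follows from the next proposition.

\begin{proposition}\label{m8}
The system $\M_8$ is periodic.
\end{proposition}

\begin{proof}
The reflections $\alpha(z)=1-\bar z$ of $T$ and $\beta(z)=\zeta\bar z$ of $K$ fix the incentre
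$o=\zeta/(1+\zeta)$ of $T$ and generate a finite group. An infinite path therefore keeps
returning to $\Omega$. By Lemma~\ref{island}, each return is the reflection of a kite in
$\Omega$ with tip $1$, or that of the remaining triangle. With $\Omega$, these two pieces form
a copy of $\M_8$, which $g(z)=(z-1)/(X-1)$ maps onto $\M_8$. Hence, if $z$ has an infinite
component, so has $gh(z)$ for some $h\in\langle\alpha,\beta\rangle$.

We iterate this and use Lemma~\ref{descent}. As $gh(o)=(1+\sqrt2)o$ and $|o'|<1.31$, we can
take $C=1.09$, and we obtain a point $x+y\zeta\in T\cap\Lambda$ with $|x'|,|y'|<2.7$. Since
$0<x<1$ and $x-x'\in2\sqrt2\,\Z$, we have $x=\sqrt2-1$, and likewise $y=\sqrt2-1$. But
$x+\sqrt2y<1$ on $T$.
\end{proof}

\section{General description of the method}\label{s3}

We simplify systems by three operations. Each turns an infinite component into an infinite
component.

\emph{Passage.} Select some pieces which by themselves have no infinite component, for
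instance because their reflections generate a finite group. Replace each path through them
that joins two points of the other pieces by a single edge. In particular, a polygon that is
invariant under the two reflections acting on it can be dropped.

\emph{Moving.} Let $Q$ be a piece, one half of a pair, or a set filled by pieces. Suppose
that $Q$ lies in a further piece $P$ with reflection $\rho$, and that
$Q\cap\rho Q=\emptyset$. Transfer the pieces from $Q$ to $\rho Q$, and take $Q\cup\rho Q$ away
from $P$. This contracts the edges between $Q$ and $\rho Q$.

\emph{Deletion.} An \emph{end} is a point with at most one edge. An infinite component has at
most one end. So we may delete finitely many points, or points whose distance from an end in
the graph is bounded. In particular, we ignore the vertices of polygons when reducing
$\mathcal R$.

If all pieces are open, a finite path persists under small displacements of its starting
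point. A point on the border between two different passages then has no passage. Thus the
new pieces are open again, and dissections need only be given up to boundaries. In the other
cases we say which sides belong to a piece.

\begin{lemma}\label{zeros}
For $\lambda=\sqrt2,1/\gamma,\sqrt3$, we may replace the pieces of $\mathcal R$ by their
interiors.
\end{lemma}

\begin{proof}
An infinite component is a walk \eqref{walk} for a non-periodic sequence $(e_k)$ in
$\Z[\lambda]\cap[0,1)$. It meets a boundary only next to a term $e_k=0$. If $e_0=0$, then
$e_{-1}+e_1=1$. As $\frac12\notin\Z[\lambda]$, we may assume $t=e_1<\frac12$, reversing the
sequence if necessary. In the three cases, the sequence then reads
\[
0,t,\sqrt2t,t,0,\qquad 0,t,\gamma t,\gamma t,t,0,\qquad 0,t,st,2t,st,t,0 .
\]
Since the recursion is symmetric, the whole sequence is symmetric about the middle of this
block. A non-periodic sequence has at most one centre of symmetry. So there are only finitely
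many zeros.
\end{proof}

Given a centre $o$, let $\ell_\theta(z)$ be the component of $z-o$ in the direction $\theta$.
Let $\alpha$ and $\beta$ be the reflections in the lines through $o$ of directions $90$ and
$\varphi/2$. Then $w_n=\alpha(\beta\alpha)^{n-1}$ is a reflection, and
\begin{equation}\label{wn}
\ell_\theta(w_nz)=\ell_{180n-(n-1)\varphi-\theta}(z).
\end{equation}

Let $T$ be the isosceles triangle with base $[0,1]$, base angles $\varphi$ and apex $p$, either
open or closed. Let $o$ be its incentre and $r$ its inradius. Then $\alpha$ is the reflection
of $T$, and $\beta$ is that of the kite $K=T\cap\beta T$. Put $\Omega=T\setminus K$. Let
$H_\theta$ be the half-plane $\ell_\theta>r$ if $T$ is closed, and $\ell_\theta\ge r$ if $T$ is
open.

\begin{lemma}\label{island}
The passage through $T$ and $K$ takes $z\in\Omega$ to $w_nz$, where $n$ is least such that
$z\in H_{\theta_n}$, $\theta_n=180n+90-(n+1)\varphi$. The values that occur are printed in bold
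below, and they cut $\Omega$ into the following pieces.
\[
\begin{array}{c|l|l}
\varphi&\theta_1,\theta_2,\dots&\text{pieces}\\ \hline
36&198,\mathbf{342}&\Omega\text{ itself}\\
45&180,\mathbf{315},90,225,\mathbf0&\text{a kite with tip $1$, an isosceles triangle}\\
30&210,\mathbf0,150,\mathbf{300},90,240,30,180,\mathbf{330}&
\text{a kite with tip $1$, a kite, an isosceles triangle}\\
72&\mathbf{126},234,342,\mathbf{90},198,306,\mathbf{54}&
\text{a kite with tip $p$, a kite, an isosceles triangle}
\end{array}
\]
If $T$ is closed, each kite contains just its long sides and each triangle just its legs. If
$T$ is open, they contain just the other sides.
\end{lemma}

\begin{proof}
The map $\beta$ exchanges the base of $T$ with one leg. It takes the other leg, with normal
$90-\varphi$, to the tangent of the incircle with normal $2\varphi-90$. Hence
$\Omega=T\cap H_{2\varphi-90}$, and \eqref{wn} gives the first claim. The table is obtained by
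cutting $\Omega$ with $H_{\theta_1},H_{\theta_2},\dots$ in turn (see Figure~\ref{f1}). The
half-planes not in bold miss what is left of $\Omega$. Each part is invariant under its $w_n$,
because a passage can be run backwards.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.2]
\draw (-3.732,-1)--(3.732,-1)--(0,1.155)--cycle (.577,-1)--(1.366,.366)
 (1,-1)--(1,-.268) (1,-.577)--(.732,-.732);
\draw[dotted] (15:1.035) \foreach \a in {45,75,...,375} {--(\a:1.035)};
\fill (0,0) circle(.03) (.5,.866) circle(.03);
\lab{-3.732/-1/0/left,3.732/-1/1/right,0/1.155/p/above,0/0/o/below,.5/.866/q/above,
-1.8/-.3/K/below}
\end{tikzpicture}
\caption{The kite $K$ and the three pieces of $\Omega$ for $\varphi=30$.}\label{f1}
\end{figure}

In all our cases $\Lambda=\Z[\zeta]$ with $\zeta=e^{i\pi/m}$ and $m=4,5$ or $6$. Let
$z\mapsto z'$ be the automorphism of $\mathbb Q(\zeta)$ with $\zeta'=\zeta^3,\zeta^3,\zeta^5$,
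and let $\varepsilon=1+\sqrt2,\gamma,2+s$, respectively. Then $|\varepsilon'|=1/\varepsilon$.

\begin{lemma}\label{descent}
Let $z_n=x_n+y_n\zeta$ with $x_n,y_n\in\Z[\lambda]$, and let $z_{n+1}=f_n(z_n)$, where $f_n$ is
a similarity of ratio $\varepsilon$ preserving $\Lambda$. Suppose that for each $n$ there is
$o_n\in\mathbb Q(\zeta)$ with $|o_n'|/\varepsilon+|f_n(o_n)'|\le C$. Then
\[
\limsup_{n\to\infty}\,\max(|x_n'|,|y_n'|)\le
\frac{C\varepsilon}{(\varepsilon-1)\,|\operatorname{Im}\zeta'|}.
\]
\end{lemma}

\begin{proof}
The automorphism commutes with complex conjugation, so
$|z_{n+1}'-f_n(o_n)'|=|z_n'-o_n'|/\varepsilon$. Hence $|z_{n+1}'|\le|z_n'|/\varepsilon+C$.
Finally, $|x_n'|$ and $|y_n'|$ are at most $|z_n'|/|\operatorname{Im}\zeta'|$.
\end{proof}

\section{The case $\lambda=-\sqrt2$}\label{s4}

For $\lambda=-\sqrt2,-1/\gamma,-\sqrt3$ we have $\omega=\zeta$ and $\sigma=\beta$. The piece
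$R_1$ is the closed triangle $T$, the piece $R_3$ is an open triangle similar to $T$ with base
$[1+\zeta,2-\bar\zeta]$, and $R_2$ is the pentagon between them.

Let $\lambda=-\sqrt2$. Apply Lemma~\ref{island} to $R_1$ and move the result by $\sigma$. Put
the origin at $1+(\sqrt2-1)i$, where the axes of $\alpha_2$ and $\sigma$ meet, and magnify by
$2+\sqrt2$. Then
\begin{gather*}
R_2=\{\ell_{90},\ell_{225},\ell_{315}<1,\ \ell_{45},\ell_{135}\le\sqrt2\},\\
\sigma\Omega=R_2\cap\{\ell_{180}\ge1\},\qquad
S:=\sigma R_3\setminus R_3=R_2\cap\{\ell_0>\sqrt2\}.
\end{gather*}
We need the points
\begin{gather*}
A=(-1,1),\quad B=(-1-\tfrac1{\sqrt2},1-\tfrac1{\sqrt2}),\quad D=(-1,1-\sqrt2),\\
M=(-\sqrt2,0),\quad M_0=(-1,0),\quad M_1=(-\sqrt2,2-\sqrt2),\quad M_2=(-1,\sqrt2-1).
\end{gather*}
The pieces on $\sigma\Omega$ are the kite $[A,B,M,M_0]$ and the triangle $[M,M_0,D]$. By
\eqref{wn}, the passage through $R_2$ and the rest of $R$ has three pieces:
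\[
S\lr[B,M,M_1]\ \ (n=1),\qquad [A,M_1,M,M_2]\ \ (n=2),\qquad [M,M_2,D]\ \ (n=5).
\]
The second is a closed rhombus. It is also invariant under the reflection of the kite, so we
drop it. The remaining edges form the chain
\[
S\to[B,M,M_1]\to[M_0,M,M_2]\to[M_0,M,D],
\]
whose last triangle is reflected in itself. The only side belonging to $S$ is carried to
$BM_1$, $M_0M_2$, $M_0D$ and then to $M_0M$. There $w_5$ fixes it, so this side can be deleted.
Thus $S$ becomes an open piece. Moving it by $\sigma$, we are left with $R_3$,
$R_3\cap\sigma R_3$ and $\sigma S$. This is a copy of $\M_8$, and Proposition~\ref{m8} applies.

\section{The cases $\lambda=\pm\gamma$ and $\lambda=\pm1/\gamma$}\label{s5}

Let $\zeta=e^{i\pi/5}$, $p=\zeta/\gamma$ and $X=(1+\zeta)/\gamma^2$. The triangle
$\Delta=[0,1,\zeta]$ is cut into the isosceles triangles $T=[0,1,p]$ and
$\Delta_1=\Delta\setminus T$. These three pieces form two systems:
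\begin{align*}
\M_5^+&:\quad \Delta=\{x+y\zeta\ne0:x,y\ge0,\ x+y<1\},\quad T\text{ closed, without $0$ and $1$};\\
\M_5^-&:\quad \Delta=\{x+y\zeta:x,y>0,\ x+y\le1\},\quad T\text{ open}.
\end{align*}

\begin{proposition}\label{m5}
The systems $\M_5^\pm$ are periodic.
\end{proposition}

\begin{proof}
The reflection of $\Delta$ is $\beta$. Apply Lemma~\ref{island} to $T$, and move $\Omega$ by
$\beta$ to $[\zeta,p,X]$. What remains of $\Delta$ is $[1,\zeta,X]$, and these two triangles
make up $\Delta_1$. The similarity $g(z)=(z-1)/(\zeta-1)$ maps the three pieces onto those of
$\M_5^\mp$, sides and vertices included. So, if $z$ has an infinite component in $\M_5^\pm$,
then some $gh(z)$, $h\in\langle\alpha,\beta\rangle$, has one in $\M_5^\mp$.

For $o=\zeta/(1+\zeta)$ we have $g(o)=1/(1-\zeta^2)$, $|o'|<0.851$ and $|g(o)'|<0.526$.
Lemma~\ref{descent} with $C=1.06$ gives a point $x+y\zeta$ with an infinite component in
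$\M_5^+$ and $|x'|,|y'|<3$. As $x-x'\in\sqrt5\,\Z$, we have
$x,y\in\{0,\gamma^{-2},\gamma^{-1}\}$. The five such points of $\Delta$ form the finite component
$X\via\alpha\zeta\gamma^{-2}\via\beta\gamma^{-2}\via\alpha\gamma^{-1}\via\beta p$.
\end{proof}

It remains to reduce $\mathcal R$ to one of these systems in each case.

\subsection{$\lambda=\gamma$}
Here $\omega=\zeta^3$. The triangle $R_0=[0,\zeta^2,\zeta^3]$ contains its legs, and $\sigma$
moves it to $\Delta$. The trapezoid $R_1=[0,1,1+\omega,\zeta^2]$ consists of the closed triangle
$T$, of $\Delta_1$ and $\alpha_1\Delta_1$, and of the open regular pentagon
$[p,\zeta,1+\omega,\zeta^2,\zeta^2/\gamma]$. The pentagon is invariant under $\sigma$ and
$\alpha_1$. The triangle $\alpha_1\Delta_1$ is invariant under $\sigma$, and moving it to
$\Delta_1$ gives $\M_5^+$.

\subsection{$\lambda=-1/\gamma$}
Apply Lemma~\ref{island} to $R_1=T$. Move $\Omega$ by $\sigma$ to $[\zeta,p,X]$, and then by
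$\alpha_2$ to $[2-\bar\zeta,1+p,Y]$, where $Y=1+\zeta/\gamma^2$. The open regular pentagon
$[1,Y,2-\bar\zeta,\zeta,X]$ is invariant under $\sigma$ and $\alpha_2$. What remains of $R$ is
the triangle $[1+\zeta,2-\bar\zeta,Y]$ with its base. It is cut into $R_3$ and the moved piece,
so we have a copy of $\M_5^-$.

\subsection{$\lambda=1/\gamma$}\label{invgamma}
Here $\omega=\zeta^4$, and we may take all pieces open. After magnifying by $\gamma$, we have
$R_1=[0,\gamma,\zeta]$, $R_0=\zeta\Delta\cup\zeta^2\Delta\cup\zeta^3\Delta$ and
$R_{-1}=\sigma[1,\gamma,\zeta]$. The chain $\Delta\to\zeta^3\Delta\to\zeta\Delta\to\zeta^2\Delta$
ends in a triangle that $\alpha_0$ reflects in itself. So we obtain the pieces
\begin{equation}\label{gnomon}
[0,\gamma,\zeta],\qquad\Delta,\qquad[1,\gamma,\zeta].
\end{equation}
The reflection of the first moves the third to $[0,1/\gamma,\zeta]$ and leaves
$[\zeta,1/\gamma,1]$. This is contained in the mirror image of $\M_5^-$.

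\subsection{$\lambda=-\gamma$}
Here $\omega=\zeta^2$. The piece $R_1$ is the closed triangle $T$ with $\varphi=72$, truncated
by $\operatorname{Im}z<\operatorname{Im}\omega$. The piece $R_2=[1+\omega,1+\zeta^3,1]$ is an
open triangle with the same angles. Apply Lemma~\ref{island} to both; the truncation only cuts
the first kite down to a triangle. Move the pieces coming from $R_1$ by $\sigma$. Both families
then lie on $[1,1+\zeta^2/\gamma^2,\zeta]$, which we map onto its copy
$[-\gamma^2,\gamma\zeta^3,\gamma]$. They become
\[
\begin{array}{lll}
G=[-\gamma^2,\gamma\zeta^3,-1]\text{ open},&
K_1=[\gamma\zeta^3,-1,0,\zeta]\text{ with long sides},&[0,\gamma,\zeta]\text{ with legs},\\
K_2=[-\gamma^2,\gamma\zeta^3,\zeta^2,0]\text{ with short sides},&
K_3=[0,\zeta^2,\zeta,1]\text{ with short sides},&[1,\gamma,\zeta]\text{ with base}.
\end{array}
\]
Apply Lemma~\ref{island} to $G$, whose kite lies in $K_2$, and move the result by $K_2$. This
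gives the piece $[0,-1,\zeta^4]$ with its base. What remains of $K_2$ is the closed rhombus
$[0,\zeta^2,\gamma\zeta^3,\zeta^4]$, which is also invariant under $K_1$. Now $K_1$ and $K_3$
move $[0,-1,\zeta^4]$ to $\Delta$. The segment $[0,\zeta]$ is the axis of $K_3$, so we may
delete it together with its mirror image $[\gamma,\zeta]$. We are left with \eqref{gnomon},
where $\Delta$ contains its base and the other two pieces are open. As in
Section~\ref{invgamma}, this gives the mirror image of $\M_5^-$.

\section{Preparation for the cases $\lambda=\pm\sqrt3$}\label{s6}

From now on $\zeta=e^{i\pi/6}$. We list the vertices of a right triangle in the order of the
angles $30,90,60$. For such a triangle $\Omega$, let $\beta_\Omega$ and $\rho_\Omega$ be the
reflections in the bisectors of the first two angles, and put
\[
K(\Omega)=\Omega\cap\beta_\Omega\Omega,\quad\tau(\Omega)=\Omega\setminus K(\Omega),\qquad
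L(\Omega)=\Omega\cap\rho_\Omega\Omega,\quad t(\Omega)=\Omega\setminus L(\Omega).
\]
Then $K(\Omega)$ and $L(\Omega)$ are kites, and $\tau(\Omega)$ is similar to $\Omega$ with
ratio $\kappa$. The triangle $t(\Omega)$ is isosceles, with its base on the hypotenuse; its
\emph{inner leg} is the one inside $\Omega$. We define two families of pieces filling $\Omega$:
\[
\B(\Omega)=\{L(\Omega),t(\Omega)\},\qquad\A(\Omega)=\{K(\Omega)\}\cup\B(\tau(\Omega)).
\]
The three pieces of Lemma~\ref{island} for $\varphi=30$ are those of $\A(\Omega)$.

Let $\Omega^\flat=t(\Omega)\setminus\beta_\Omega t(\Omega)$. Then
\begin{equation}\label{hex}
L(\Omega)=\beta_\Omega\Omega^\flat\cup\tau(\Omega)\cup\text{(a hexagon)},\qquad
\tau(\Omega)=\rho_\Omega\beta_\Omega\Omega^\flat,
\end{equation}
and the hexagon is invariant under $\beta_\Omega$ and $\rho_\Omega$. Indeed, let
$U=\frac{1+s}2$, $V=U+\frac{s-1}2i$ and $\Omega=[0,U\zeta,1+1/s]$. The three polygons are then
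$[\zeta,V/2,\zeta/s]$, $[V,U,1+1/s]$ and $[V/2,1,U,V,U\zeta,\zeta]$.

\begin{lemma}\label{block}
With open pieces, the passage through $K(\Omega)$ and $\B(\Omega)$ is $\A(\tau(\Omega))$. The
passage through $K(\Omega)$ and $\A(\Omega)$ is $\B(\tau(\Omega))$.
\end{lemma}

\begin{proof}
For the first claim, apply Lemma~\ref{island} to $t(\Omega)$, and move $\A(\Omega^\flat)$ to
$\tau(\Omega)$ by \eqref{hex}. In the second, $K(\Omega)$ occurs twice and can be dropped.
\end{proof}

Take $T,K,\Omega,o,p$ as in Lemma~\ref{island} with $\varphi=30$, and write $t=t(\Omega)$. Let
$q$ be the point where the incircle touches the leg $[p,1]$. Let $\eta$ be the rotation by $-60$
that takes $p$ to the apex of $t$. It maps the segment $po$ onto the inner leg of $t$, and $pq$
onto the axis of $t$. The system $\M_{12}$ consists of
\begin{itemize}
\item the open pieces $T$ and $\B(\Omega)$;
\item the kite $K$ with just its two short sides;
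\item the edges from $z$ to $\eta(z)$, for $z$ in the open segments $po$ and $pq$.
\end{itemize}
The short sides and $\eta$ are needed only for $\lambda=-\sqrt3$.

\begin{proposition}\label{m12}
The system $\M_{12}$ is periodic. So is the open system $\A(\Omega)\cup\B(\Omega)$, for any
right triangle $\Omega$ such that $t(\Omega)$ is a copy of $T$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the closed dodecagon in Figure~\ref{f1}, and let $t_1=t(\tau(\Omega))$. The passage
through $T$ and $K$ gives $\A(\Omega)$, apart from the following segments.
\begin{itemize}
\item The word $(\beta\alpha)^4$ maps $t_1$ onto the tip of $T$ above $\Pi$. It takes the axis
and the inner leg of $t_1$ to the parts of $po$ and $pq$ outside $\Pi$. From there $\eta$ leads
to the inner leg and the axis of $t$, respectively, apex to apex.
\item The word $(\beta\alpha)^2$ takes the long leg of $\tau(\Omega)$ to the leg $[p,1]$ beyond
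$q$, which consists of ends.
\item A point of $po$ or $pq$ in $\Pi$ also leads to an end. Indeed, its orbit under
$\langle\alpha,\beta\rangle$ stays in $\Pi$ and contains no second point of these segments.
\end{itemize}
Now use \eqref{hex} to move $\B(\tau(\Omega))$ to $\Omega^\flat$, and drop the closed hexagon.
There remain $t$, the kite $t\cap\beta_\Omega t$ with its short sides, $\B(\Omega^\flat)$, and
the edges found in the first item. This is a copy of $\M_{12}$, and $g(z)=(1-\bar z)/\kappa$
maps it onto $\M_{12}$. The same move reduces the second claim to the first.

Let $z$ have an infinite component. Following it, we reach $\Omega$ by $h$ or $\eta h$ with
$h\in\langle\alpha,\beta\rangle$. If the point reached is not in $t$ or on its inner leg, we go
on to $\Omega^\flat$ by $\beta_\Omega=\alpha\beta\alpha$ or by $\beta_\Omega\rho_\Omega$. Hence
$f(z)$ has an infinite component for one of the maps
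\[
f=gh,\quad g\eta h,\quad g\beta_\Omega\rho_\Omega h\qquad(h\in\langle\alpha,\beta\rangle).
\]
They send $o=\kappa(1+\zeta)$ to $1+\zeta$, $1$ and $\bar\zeta$. We have
$\kappa|o'|=|(1+\zeta)'|<0.52$, so Lemma~\ref{descent} applies with $C=1.52$. It gives a point
$x+y\zeta$ with an infinite component and $|x'|,|y'|<4.2$. Since $x-x'\in2s\Z$,
\begin{equation}\label{list}
x\in\Z[s],\quad0<x<2/s,\quad|x'|<5.2\qquad\Longrightarrow\qquad x\in\{\kappa,s-1,1\}.
\end{equation}
As $x,y>0$ and $x+sy\le1$, we get $x=y=\kappa$. This is the point $o$, which has no edges.
\end{proof}

In the last two sections we use coordinates in which $\Lambda$ appears as
$2\Lambda=\{(x,y)\in\Z[s]^2:x-sy\in2\Z[s]\}$.

\section{The case $\lambda=\sqrt3$}\label{s7}

By Lemma~\ref{zeros}, all pieces in this section are open. Let $\Theta$ be the right triangle
$[0,1,1+i/s]$. It is cut into $T=[0,1,p]$ and the equilateral triangle $T_0=[1,1+i/s,p]$, whose
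axis we take through $1$. Let $\E$ be the system formed by $T$, $T_0$ and $\A(\Theta)$.

\subsection{Reduction to $\E$}
Here $\omega=\zeta^5$. Magnify by $2$ and put (Figure~\ref{f2}, left)
\begin{gather*}
O=(0,0),\quad G=(1,0),\quad E=(2/s,0),\quad B=(2,0),\quad Z=(1,\kappa),\quad H=(1,1/s),\\
I=(s/2,1/2),\quad J=(2-s/2,1/2),\quad F=(s-1,s-1),\quad W=(3-s,1-1/s),\\
N=[B,F,E],\qquad K_0=[O,G,Z,I],\qquad K_1=[B,G,Z,J],\\
u_1=[Z,J,H],\quad u_2=[Z,G,E],\quad u_3=[Z,I,H],\quad u_4=[F,I,H],\quad u_5=[Z,J,W].
\end{gather*}
Then $\sigma u_2=\alpha_0u_4$ and
\[
R_{-1}=\sigma N,\qquad R_1=K_0\cup K_1\cup u_1\cup u_3,\qquad
R_0=\zeta K_0\cup\dots\cup\zeta^4K_0\cup u_4\cup\alpha_0u_4 .
\]
The chain $K_1\to K_0\to\zeta^4K_0\to\zeta K_0\to\zeta^3K_0\to\zeta^2K_0$ ends in a kite that
$\sigma$ reflects in itself. So $\mathcal R$ reduces to
\begin{equation}\label{first}
N,\qquad K_1,\qquad u_1\lr u_3,\qquad u_2\lr u_4 .
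\end{equation}
The reflection of $K_1$ moves $u_2$ to $u_5$ and leaves the kite $[B,E,Z,W]$ of $N$. By
Lemma~\ref{island} we obtain, on $\Omega=[F,Z,W]$,
\begin{equation}\label{second}
\A(\Omega),\qquad u_1\lr u_3,\qquad u_5\lr u_4 .
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=3.1]
\draw (0,0)--(2,0)--(.732,.732)--(1.155,0) (0,0)--(1,.577)--(1,0)
 (1.134,.5)--(1,.268)--(1.268,.423);
\lab{0/0/O/below,1/0/G/below,1.155/0/E/below,2/0/B/below,1/.268/Z/left,1/.577/H/above,
.866/.5/I/left,1.134/.5/J/above,.732/.732/F/above,1.268/.423/W/above}
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=.75]
\draw (0,0)--(7.464,0)--(0,4.309)--cycle (3.732,0)--(3.732,2.155) (0,0)--(1.866,3.232)
 (0,2)--(1,3.732)--(0,3.732) (1,3.732)--(1,0) (.5,.866)--(2,0) (3.155,0)--(4.232,1.866)
 (1.577,2.732)--(2.732,2.732);
\lab{0/0/Z/below,7.464/0/F/below,0/4.309/W/left,3.732/0/I/below,3.732/2.155/H/above,
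1.866/3.232/J/above,0/2/V/left,1/3.732/U/above,0/3.732/U_0/left,1/1.732/M/right,
1/.7/P/right,1/0/Q/below}
\end{tikzpicture}
\caption{The systems \eqref{first} and \eqref{second}.}\label{f2}
\end{figure}

Next we compute the passage on $\tau(\Omega)$. Pass to the copy of \eqref{second} with $Z=(0,0)$,
$F=(4+2s,0)$ and $W=(0,2+4/s)$ (Figure~\ref{f2}, right). Then $\tau(\Omega)=[V,U,W]$, and we use
\begin{gather*}
I=(2+s,0),\quad H=(2+s,1+2/s),\quad J=(1+s/2,3/2+s),\quad V=(0,2),\quad U=(1,2+s),\\
U_0=(0,2+s),\quad M=(1,s),\quad P=(1,1/s),\quad Q=(1,0),\quad Q_1=(1/2,s/2),\\
c_1=(2,0),\quad c_2=(2+2/s,0),\quad c_3=(2+s,1),\quad c_4=(1+s,1+s),\quad c_5=(1+1/s,1+s).
\end{gather*}
Let $\beta=\beta_\Omega$, let $\mu$ be the reflection exchanging $u_1$ and $u_3$, and let $\nu$ be
the isometry from $u_5$ to $u_4$. The kite $K(u_4)$ is invariant under $\beta$. Move it by
$\nu^{-1}$ to $K(u_5)=[Z,J,U,U_0]$, and call its reflection $\beta_1$. The rhombus $[Z,M,U,V]$ is
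invariant under $\beta$ and $\beta_1$, and the octagon $[P,c_1,c_2,c_3,H,c_4,c_5,M]$ under $\beta$
and $\mu$. Apart from $\B(\tau(\Omega))$, there remain the two chains
\begin{gather*}
[V,U_0,U]\via{\beta_1}[M,J,U]\via\beta[M,Q,Z],\\
[U,U_0,W]\via{\beta\nu}[c_3,I,c_2]\via\mu[c_4,J,c_5]\via\beta[c_1,Q,P]\via\mu[M,Q_1,P],
\end{gather*}
and the $\mu$-invariant kite $[Z,Q,P,Q_1]=[M,Q,Z]\setminus[M,Q_1,P]$.

Return to the left picture by mapping $[V,U,W]$ onto $[B,O,C]$, where $C=(0,2/s)$. With
$I_1=(1/2,s/2)$, the system we have found is
\[
N,\qquad[O,E,F,C],\qquad[O,G,H,I_1],\qquad[B,G,H]\lr[O,I_1,C].
\]
The third piece exchanges $u_3$ with $u_4$, and $K_0$ with $\zeta K_0$. The second maps
$\zeta K_0$ onto itself. The fourth followed by the second takes $[B,G,H]=K_1\cup u_1$ to
$[O,I,E]=K_0\cup u_2$. So we obtain \eqref{first} again, but with the pairs $u_3\lr u_4$ and
$u_1\lr u_2$. As before, this reduces to $\A(\Omega)$, $u_3\lr u_4$ and $u_1\lr u_5$. The two
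pairs are the reflections of the triangles $[F,Z,H]$ and $[Z,W,H]$, so this is a copy of $\E$.

\subsection{Self-similarity of $\E$}
Write $\tau=\tau(\Theta)$. The axis of $t(\tau)$ cuts it into two right triangles $\Xi_1$ and
$\Xi_2$, where $\Xi_1$ contains the $30$-degree vertex of $\tau$. For $\C,\D\in\{\A,\B\}$, let
$\E(\C,\D)$ be obtained from $\E$ by replacing the piece $t(\tau)$ with $\C(\Xi_1)\cup\D(\Xi_2)$.
The next proposition completes the case $\lambda=\sqrt3$.

\begin{proposition}
The systems $\E$ and $\E(\C,\D)$ are periodic.
\end{proposition}

\begin{proof}
\emph{The induction step.} Take coordinates in which $\Theta=[(3+2s,s),(0,-2),W]$, and put
\begin{gather*}
U=(-1,s),\quad V=(-1,-\kappa),\quad W=(-1-2/s,s),\quad N=(\tfrac{1+s}2,\tfrac{s-1}2),\\
P=(1,1/s),\quad F=(s,1),\quad Y=(0,2/s).
\end{gather*}
A tilde denotes reflection in the vertical axis, which is the axis of $T_0$ (Figure~\ref{f3}).
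We have $\tau=[V,U,W]$, $\Xi_1=[V,\tilde N,\tilde P]$ and $\Xi_2=[\tilde F,\tilde N,\tilde P]$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.3]
\draw (0,-2)--(2.155,1.732)--(-2.155,1.732)--cycle (-1,-.268)--(-1,1.732)--(1.366,.366)
 (0,1.155)--(1,1.732)--(1,.577)--(1.732,1)--(1.732,1.732)
 (-1.732,1)--(-1,.577)--(-1.366,.366);
\draw[dotted] (1,1)--(1.732,1)--(1,1.423) (1.732,1)--(1.309,1.732)--(1,1.196);
\fill (0,0) circle(.03);
\lab{-1/1.732/U/above,1/1.732/\tilde U/above,-2.155/1.732/W/above,2.155/1.732/\tilde W/above,
-1/-.268/V/left,1.366/.366/N/right,1/.577/P/below,1.732/1/F/right,0/1.155/Y/below,
0/0/o_1/below,-1.35/.8/\Xi_2/below,-1.17/.35/\Xi_1/below}
\end{tikzpicture}
\caption{The triangle $T_0$.}\label{f3}
\end{figure}

Apply Lemma~\ref{island} to $T$ and move the result by $\beta_\Theta$. This gives $\A(\Omega_1)$ on
$\Omega_1=[U,N,\tilde W]$. What remains of $K(\Theta)$ is the kite $[(0,-2),N,U,V]$. Its axis has
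direction $15$ and meets that of $T_0$ at the origin, which we call $o_1$. Inside $T_0$, the
triangles $\tau$ and $\Omega_1$ are given by $\ell_{180}>1$ and $\ell_{60}>1$. By \eqref{wn}, the
passage through $T_0$ and this kite ends at the first $n$ with $\ell_{150n-150}>1$ or
$\ell_{150n-30}>1$. With $Q=[\tilde U,\tilde W,N,P]$, its pieces are
\[
[U,\tilde U,Y]\text{ and }\tilde Q\lr Q\ \ (n=1),\qquad[\tilde U,P,Y]\ \ (n=3),\qquad
\B(\Xi_1)\ \ (n=2,7).
\]
In $\E$, the reflection of $t(\tau)$ moves $\B(\Xi_1)$ to $\Xi_2$, and we set $\D=\B$. In
$\E(\C,\D)$, the system $\C(\Xi_1)\cup\B(\Xi_1)$ splits off. It is periodic, trivially if
$\C=\B$ and by Proposition~\ref{m12} if $\C=\A$. In either case we move the pieces on $\tilde Q$
to $Q$.

We now have $\Omega_1=\Theta_1\cup Q$ with $\Theta_1=[U,\tilde U,P]$. The pieces meeting $Q$ are
\begin{itemize}
\item $K(\Omega_1)$, with reflection $\beta_1$ in the line $UF$;
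\item the kite $[\tilde U,\tilde W,F,P]$, with reflection $\mu$ in the line $\tilde UF$;
\item $\D([F,N,P])$ and $\B([F,(s,s),\tilde W])$.
\end{itemize}
Move the last two by $\mu\beta_1$ and $\beta_1\mu$, respectively, to
\[
\Gamma_1=[F,(1,1),(1,2-1/s)]\qquad\text{and}\qquad
\Gamma_2=[F,(\tfrac{3s-3}2,\tfrac{1+s}2),(4/s-1,s)].
\]
The kites $K(\Gamma_1)$ and $K(\Gamma_2)$ are invariant under $\beta_1$ and $\mu$, respectively.
Lemma~\ref{block} gives $\bar\D(\tau(\Gamma_1))$ and $\A(\tau(\Gamma_2))$, where $\bar\A=\B$ and
$\bar\B=\A$. Move the second family by $\mu$, and put $\tau^*=[(1,3s-4),\tilde U,(4/s-1,s)]$. Then
$\tau(\Gamma_1)$ and $\mu\tau(\Gamma_2)$ are the first and the second half of $t(\tau^*)$, and
what remains of the kite of $\mu$ is $L(\tau^*)$. Finally $\beta_1$ moves $\tau^*$ to
$\tau(\Theta_1)$ and leaves $K(\Theta_1)$. We have obtained a copy of $\E(\bar\D,\A)$ on
$\Theta_1$, smaller by the factor $\kappa$.

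\emph{No infinite path starts in the closed triangle $\tau$.} Suppose that one starts at $z$.
Then $z\ne U$, because $U$ has no edges. Since finite paths persist under small displacements,
what we have found for interior points applies to the closed polygons below. The point $z$ cannot
lie in a triangle $\Xi_1$ that splits off. So the path reaches a point $z_1$ of
$\tau(\Theta_1)$. If $z\in t(\tau)$, then $z_1$ lies in the new $\Xi_1$, which splits off; this
is impossible. Hence $z\in L(\tau)$, and for the same reason $z_1\in L(\tau(\Theta_1))$. The path
then passes through $L(\tau^*)$, so $z$ and $z_1$ have the same distance from the right angles of
their triangles. This cannot be repeated forever, as the triangles shrink.

\emph{Conclusion.} An infinite component thus avoids the closures of $\tau$ and $Q$. From any of
its points $z$ we therefore reach $\Theta_1$ by a word $h$ that fixes the incentre $o$ of $T$ or
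the point $o_1$. In the original coordinates,
\[
o=\kappa(1+\zeta),\qquad o_1=1+\kappa\zeta^4,
\]
and $g(z)=(1-\bar\zeta z)/\kappa$ maps $\Theta_1$ onto $\Theta$. We have $g(o)=1+\zeta$,
$g(o_1)=\zeta^2$ and $|o_1'|^2=6+3s$. So Lemma~\ref{descent} applies with $C=1.9$ and gives a
point $x+y\zeta\in\Theta$ with an infinite component and $|x'|,|y'|<5.2$. By \eqref{list} and
$x+sy/2<1$, the pair $(x,y)$ is $(\kappa,\kappa)$, $(s-1,\kappa)$ or $(\kappa,s-1)$. The first
point is $o$, which has no edges. The other two are vertices of the regular dodecagon with centre
$o_1$ and inradius $\kappa/2$. Only $T_0$ and $K(\Theta)$ act on this closed dodecagon, and both
preserve it. So these components are finite too.
\end{proof}

\section{The case $\lambda=-\sqrt3$}\label{s8}

We use the coordinates given by $z\mapsto2(1-\bar z)/\kappa-2i$. Then $\alpha_2$ and $\sigma$ are
the reflections in the lines of directions $90$ and $-15$ through the origin, and
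\[
R_2=\{\ell_{90},\ell_{240},\ell_{300}<s,\ \ell_{60},\ell_{120}\le2\}.
\]
We need the following points (Figure~\ref{f4}):
\begin{gather*}
A=(1,s),\quad B=(s,-1),\quad H=(2+s,2/s-1),\quad F=(1+1/s,s-1),\quad G=(3,-\kappa),\\
a=(\tfrac{3+s}2,\tfrac{s-3}2),\quad b=(1+s,s-1),\quad c=(1+2/s,-\kappa).
\end{gather*}
Put
\begin{gather*}
\Omega_a=R_2\cap\{\ell_{30}\ge s\}=[A,a,H],\qquad\Omega_b=R_2\cap\{\ell_{330}>2\}=[B,b,H],\\
\Delta_a=\Omega_a\setminus\Omega_b=[A,b,c],\qquad\Delta_b=\Omega_b\setminus\Omega_a=[B,a,c].
\end{gather*}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.9]
\draw (1,1.732)--(2.366,-.634)--(3.732,.155)--cycle (2.732,.732)--(1.732,-1)--(2.366,-.634)
 (1.732,.464)--(1.732,1.309) (1.464,1.464)--(1.732,1)--(1.268,1.268) (2,-.845)--(2,-.536)
 (3,-.268)--(3.366,.366) (3.196,.464)--(3.464,0);
\draw[dotted] (1.423,1)--(2.268,1) (2,0)--(3,.577) (2.098,-.366)--(2.464,-.577)
 (1.887,-.732)--(2.196,-.732);
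\lab{1/1.732/A/left,1.732/-1/B/left,3.732/.155/H/right,2.366/-.634/a/below,
2.732/.732/b/above,2.155/-.268/c/left}
\end{tikzpicture}\quad
\begin{tikzpicture}[scale=1.9]
\draw (1,1.732)--(2.366,-.634)--(3.732,.155)--cycle (2.732,.732)--(1.732,-1)--(2.366,-.634)
 (1.577,.732)--(2.732,.732) (2.155,-.268)--(3,-.268) (1.366,1.098)--(1.732,1.309);
\draw[dotted] (2.464,-.268)--(2.732,-.423)--(2.732,.732);
\lab{1/1.732/A/left,1.732/-1/B/left,3.732/.155/H/right,2.366/-.634/a/below,
2.732/.732/b/above,2.155/-.268/c/left,1.577/.732/F/left,3/-.268/G/below}
\end{tikzpicture}
\caption{The two stages for $\lambda=-\sqrt3$.}\label{f4}
\end{figure}

\subsection{The first stage}
Apply Lemma~\ref{island} to the closed triangle $R_1$ and to the open triangle $R_3$, and move
the results by $\sigma$. We obtain $\A(\Omega_a)$ and $\A(\alpha_2\Omega_b)$, with sides as in the
closed and the open case of that lemma, respectively. By \eqref{wn} with $\varphi=-30$, the
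passage through $R_2$ and the rest of $R$ ends at the first $n$ with $\ell_{210n-60}\ge s$ or
$\ell_{210n-240}>2$. For $n=1$ it joins $\Omega_a\cap\Omega_b$ to its mirror image. We contract
these edges by transferring everything from $\alpha_2\Omega_b$ to $\Omega_b$. The other passages
are then
\[
\begin{array}{ll}
n=2:&L(\Delta_a)\text{ closed},\quad L(\Delta_b)\text{ open};\\
n=3:&j_a=\Delta_a\cap\{\ell_{30}>2,\ \ell_0<s\}\ \lr\ j_b=\Delta_b\cap\{\ell_0\le2\},
\text{ by the rotation through }-60;\\
n=4:&\text{the rhombus }\{s\le\ell_{30}\le2,\ s\le\ell_{60}\le2\};\\
n=9:&\text{the triangle }j_0=\{\ell_{30}\ge s,\ \ell_0<s,\ \ell_{60}<s\}.
\end{array}
\]

We compute the passage on $\tau_a=\tau(\Omega_a)$ and $\tau_b=\tau(\Omega_b)$. Let $\beta_a$ and
$\beta_b$ be the reflections of $K(\Omega_a)$ and $K(\Omega_b)$; their axes are $x\pm y=1+s$. Let
$\rho_a$ and $\rho_b$ be those of $L(\Delta_a)$ and $L(\Delta_b)$. We have
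\[
\begin{array}{ll}
\tau_a=[G,(\tfrac{5+s}2,\tfrac{s-1}2),H],&\tau(\Delta_a)=[(2s-1,\kappa),(2,0),c],\\[2pt]
\tau_b=[(3s-2,2s-3),(2s,0),H],&\tau(\Delta_b)=[(4-s,3-2s),(\tfrac{3s-1}2,\tfrac{1-s}2),c].
\end{array}
\]
The half-turn $\beta_a\beta_b$ maps $\tau(\Delta_a)$ onto $\tau_a\setminus\tau_b$, and
$\tau(\Delta_b)$ onto $\tau_b\setminus\tau_a$. The set
$(\Omega_a\cap\Omega_b)\setminus(\tau_a\cup\tau_b)$ consists of $\beta_a\tau(\Delta_a)$,
$\beta_b\tau(\Delta_b)$ and the octagon
\[
|\ell_{120}|,|\ell_{150}|<\tfrac{s-1}2,\qquad|\ell_{30}|,|\ell_{60}|\le\tfrac{3-s}2
\qquad\text{(measured from $(1+s,0)$)}.
\]
This octagon is invariant under $\beta_a$ and $\beta_b$, and the rhombus is invariant under
$\beta_a$. We drop them, together with the hexagons \eqref{hex} of $\Delta_a$ (closed) and
$\Delta_b$ (open). By \eqref{hex}, we have the chains
\begin{align*}
\tau_a\setminus\tau_b&\via{\beta_a\beta_b}\tau(\Delta_a)\via{\beta_a\rho_a}
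\Delta_a^\flat=j_0\setminus\beta_aj_a,\\
\tau_b\setminus\tau_a&\via{\beta_b\beta_a}\tau(\Delta_b)\via{\beta_b\rho_b}
\Delta_b^\flat=j_b\setminus\beta_bj_b .
\end{align*}
The triangles in the first chain contain just their hypotenuse and short leg. Those in the second
contain just their long leg.

The reflection of $j_0$ moves $\beta_aj_a$ onto the isosceles triangle in $\Delta_a^\flat$ whose
base is the long leg, and it leaves a closed equilateral triangle. The isosceles triangle is now
joined to $j_b$, the right angle of $\Delta_a^\flat$ corresponding to $B$. Finally, $j_b$ consists
of $\Delta_b^\flat$ and the kite $j_b\cap\beta_bj_b$, which contains its short sides. This
determines the passage on $\tau_a\cup\tau_b$.

\subsection{The second stage}
The similarity $z\mapsto H+\overline{(z-H)}/\kappa$ preserves the lattice and maps $\tau_a$ and
$\tau_b$ onto $[A,a,H]$ and $[B,b,H]$. It takes $\B(\tau_a)$, $\B(\tau_b)$ and the passage just
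found to the following pieces:
\begin{itemize}
\item $T_a=[A,b,F]$ with its legs, and $L_a=[a,H,b,F]$ with the sides $aH$, $aF$;
\item $T_b=[B,G,c]$ with its base, and $L_b=[b,H,G,c]$ with the sides $Gc$, $GH$;
\item the closed equilateral triangle $E=[b,c,F]$, with axis through $b$;
\item the kite of $T_a$ with tip $b$, with its short sides;
\item $\Omega\lr[B,a,c]$, where $\Omega$ is the rest of $T_a$; both contain just their long leg.
\end{itemize}
The triangle $T_a$ is a copy of $T$, with $b$, $A$, $F$ corresponding to $0$, $1$, $p$. It remains
to find the passage on $\Omega$ and on the leg $bF$.

The reflection of $T_b$ moves $[B,a,c]$ to $\Gamma=[G,a,c]$. The reflections $\mu_a,\mu_b,\mu$ of
$L_a,L_b,E$ all fix $b$, and their axes have the directions $255,285,210$. The kite $L(\Gamma)$ is
invariant under $\mu_a$. Seen from $b$, the axis of $t(\Gamma)$ lies in the direction $270$, at
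distances between $1$ and $2/s$. One half of $t(\Gamma)$ is carried to the other through the
sectors
\[
(255,270)\via{\mu_a}(240,255)\via{\mu_b}(315,330)\via{\mu_a}(180,195)\via\mu(225,240)
\via{\mu_a}(270,285).
\]
So the passage is $\B(\Gamma)$, except on the axis of $t(\Gamma)$ and on the boundaries.

A point of $bF$ at distance $u$ from $b$ is carried by $\mu_a\mu$ to the direction $270$. If
$u>1$, it arrives on the axis of $t(\Gamma)$, with $F$ corresponding to the apex. If $u\le1$, then
$\mu_a\mu_b$ carries it on to the axis of $E$, so it leads to an end. The reflection of $T_a$ takes
the long leg of $\Omega$ to points with $u<1$, so this leg can be deleted. The same holds for the
inner leg of $t(\Gamma)$, which the chain above joins to the long leg of $\Gamma$. The points of
$bF$ with $u>1$ are the mirror images of the segment $pq$ in $T_a$.

We are left with the open piece $T_a$, its kite with the short sides, the open pieces
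$\B(\Omega)$, and edges from $pq$ to the axis of $t(\Omega)$, apex to apex. This is contained in a
copy of $\M_{12}$, which is periodic by Proposition~\ref{m12}. The proof of Theorem~\ref{main} is
complete.

\begin{thebibliography}{99}

\bibitem{AKT} R.~Adler, B.~Kitchens and C.~Tresser, \emph{Dynamics of non-ergodic piecewise affine
maps of the torus}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 959--999.

\bibitem{ABPS0} S.~Akiyama, H.~Brunotte, A.~Peth\H o and W.~Steiner, \emph{Remarks on a conjecture
on certain integer sequences}, Period. Math. Hungar. \textbf{52} (2006), 1--17.

\bibitem{ABPS} S.~Akiyama, H.~Brunotte, A.~Peth\H o and W.~Steiner, \emph{Periodicity of certain
piecewise affine planar maps}, Tsukuba J. Math. \textbf{32} (2008), 197--251; arXiv:0704.3674.

\bibitem{ABPT} S.~Akiyama, H.~Brunotte, A.~Peth\H o and J.~M.~Thuswaldner, \emph{Generalized radix
representations and dynamical systems II}, Acta Arith. \textbf{121} (2006), 21--61.

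\bibitem{AH} S.~Akiyama and E.~Harriss, \emph{Pentagonal domain exchange}, arXiv:1102.4310.

\bibitem{AP} S.~Akiyama and A.~Peth\H o, \emph{Discretized rotation has infinitely many periodic
orbits}, Nonlinearity \textbf{26} (2013), 871--880.

\bibitem{GLP} D.~Gaboriau, G.~Levitt and F.~Paulin, \emph{Pseudogroups of isometries of
$\mathbb R$ and Rips' theorem on free actions on $\mathbb R$-trees}, Israel J. Math. \textbf{87}
(1994), 403--428.

\bibitem{KLV} K.~L.~Kouptsov, J.~H.~Lowenstein and F.~Vivaldi, \emph{Quadratic rational rotations
of the torus and dual lattice maps}, Nonlinearity \textbf{15} (2002), 1795--1842.

\bibitem{LHV} J.~H.~Lowenstein, S.~Hatjispyros and F.~Vivaldi, \emph{Quasi-periodicity, global
stability and scaling in a model of Hamiltonian round-off}, Chaos \textbf{7} (1997), 49--66.

\bibitem{LV} J.~H.~Lowenstein and F.~Vivaldi, \emph{Approach to a rational rotation number in a
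piecewise isometric system}, arXiv:0909.3458.

\bibitem{R} G.~Rauzy, \emph{\'Echanges d'intervalles et transformations induites}, Acta Arith.
\textbf{34} (1979), 315--328.

\bibitem{V} F.~Vivaldi, \emph{Periodicity and transport from round-off errors}, Experiment. Math.
\textbf{3} (1994), 303--315.

\end{thebibliography}

\end{document}
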